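\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\Box$\bigskip}
\newcommand{\E}{\operatorname{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{The role of width in sparse online packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online packing problems in which every option consumes at most $k$ resources and at most a $1/W$ fraction of each. For randomly ordered requests and $W\ge2$, Kesselheim et al.~\cite{KRTV} achieve a competitive ratio of $O(k^{1/(W-1)})$, whereas offline rounding loses only $O(k^{1/\lfloor W\rfloor})$. We determine the optimal online exponent for every $W>1$. For fixed non-integer $W$ the optimal ratio is $\Theta(k^{1/\lfloor W\rfloor})$. For integer $W$ it is $k^{1/(W-1)}$ up to a factor of $O(\log^3k)$. We also resolve the transition between the two cases. For $W=b+\gamma$ with $b\ge2$ an integer and $0\le\gamma<1$, the ratio is $\min\{(k/\gamma)^{1/b},k^{1/(b-1)}\}$ up to polylogarithmic factors. For $W=1+\gamma<2$ it is $k/\gamma$ up to such factors, as long as $\log(1/\gamma)$ is below a constant multiple of $k^{1/3}$. Our algorithms work in both the random-order and the prophet model, and our lower bounds hold even for i.i.d.\ requests from a known distribution. The same function governs the revenue lost by selling to unit-demand buyers through sequential posted prices.
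\end{abstract}

\section{Introduction}

A basic task in online resource allocation is to accept or decline requests as they arrive, when each request needs several resources of limited capacity. An airline itinerary needs seats on a few flights, and a computing job needs memory on a few machines. The total number of resources may be enormous, so we want guarantees that depend only on local parameters. The two standard ones are the {\em sparsity} $k$, the number of resources that one option can use, and the {\em width} $W$, the ratio of a resource's capacity to the largest demand on it.

Offline, the interplay of these parameters is well understood: rounding the linear program loses a factor of $O(k^{1/\lfloor W\rfloor})$~\cite{BKNS}. Online, the known guarantees are weaker. Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV} obtain a ratio of $O(k^{1/(W-1)})$ when requests arrive in random order. D\"utting, Feldman, Kesselheim and Lucier~\cite{DFKL} obtain $8k$ when values are drawn independently from known distributions. Both results need $W\ge2$, and Naori and Raz~\cite{NR} pointed out that no competitive random-order algorithm was known for the general problem below that width. At $W=2$ the offline bound is $\sqrt k$ and both online bounds are $k$. This leaves the following question: {\em does deciding online really cost a unit of width?}

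A small example shows where the unit might go. Take a resource of capacity $2$ and three jobs of sizes $1$, $\epsilon$ and $1$. The two unit jobs fit together, but not alongside the small one. An offline algorithm can drop the small job in the rare event that both unit jobs show up. An online algorithm that has accepted it has in effect reduced the capacity to $1$. If the capacity is $2.1$ instead, small jobs are harmless until they add up to $0.1$. So we might expect the fractional part of the width to matter. The example proves little, however. An algorithm can decline small jobs, confine them to a few resources, or postpone them until late in the sequence. A lower bound must defeat all of these strategies at once.

In this paper we show that the unit of width is lost at the integers, that it is not lost at any other fixed width, and that a single formula describes the passage from one case to the other.

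\subsubsection*{Our results and techniques}
Write $W=b+\gamma$ with $b=\lfloor W\rfloor$, and for $W>1$ let
\begin{equation}\label{eq:Lambda}
\Lambda=\min\left\{(k/\gamma)^{1/b},\ k^{1/(b-1)}\right\},
\end{equation}
where the first term is omitted if $\gamma=0$ and the second if $b=1$.

We first give $O(\Lambda)$-competitive algorithms for the random-order and prophet models (Theorem~\ref{thm:upper}). For non-integer $W>2$ this improves the exponent of~\cite{KRTV}, and it covers the range $1<W<2$ as well. The algorithm is the familiar one that samples from a linear program. The gain comes from replacing a Chernoff bound with a moment bound that is sensitive to $\gamma$.

Our main results are the lower bounds. A direct construction gives $\Omega(k^{1/b})$ at every width (Theorem~\ref{thm:labels}), which is tight up to a constant for each fixed non-integer $W$. A more elaborate one gives $\Lambda$ up to polylogarithmic factors (Theorem~\ref{thm:lower}). In particular, the exponent $1/(W-1)$ of~\cite{KRTV} is optimal at every integer $W\ge 2$, and the linear dependence on $k$ in~\cite{DFKL} is optimal up to $O(\log^3k)$. At $W=1+\gamma$ an online algorithm loses about $k/\gamma$ where an offline one loses $O(k)$. Hence no guarantee polynomial in $k$ is possible at $W=1$.

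The second construction uses classes of requests that become rarer and more valuable from one class to the next. A rare request needs a full unit of some resources used by more common classes. We place the classes at the leaves of a binary tree and create such conflicts across every node. The tree is what makes the construction work for i.i.d.\ arrivals, where an algorithm could otherwise serve the valuable classes first and the common ones later. At any moment, all classes but one are either blocked or are about to block others. It then remains to design each class so that accepting a small part of it leaves many resources with no room for a unit-size request.

Finally we consider a revenue-maximizing seller facing unit-demand buyers with independent values. Sequential posted prices earn an $\Omega(1/\Lambda)$ fraction of the revenue of the best randomized mechanism, and this is again optimal up to polylogarithmic factors (Theorem~\ref{thm:pricing}).

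\subsubsection*{Related work}
The closest work is that of Kesselheim et al.~\cite{KRTV}. Our random-order algorithm is a variant of theirs, and we use their backward conditioning argument. They also show that the ratio tends to $1$ once $W$ is much larger than $\log k$; our interest is in smaller widths. The moment bound we use is due to Schmidt, Siegel and Srinivasan~\cite{SSS}.

Naori and Raz~\cite{NR} prove an $\Omega(k)$ random-order lower bound for sizes close to the capacity. They use finely tuned sizes to encode an instance of mutually incompatible groups that goes back to Babaioff, Immorlica and Kleinberg~\cite{BIK}. Section~\ref{sec:labels} extends this idea to all widths.

For unit sizes and unit capacities, Fotakis, Platanos and Tolias~\cite{FPT} recently proved an $\Omega(k/\log k)$ prophet lower bound, building on Rubinstein and Singla~\cite{RS}. We take from these papers the idea of increasingly rare and valuable classes that draw random resources from the pools of more common ones. Their instance presents the common classes first. For unit sizes and capacity $b$, the bounds reported in~\cite{FPT} are $O(k^{1/b})$ and $\Omega((k/\log k)^{1/(b+1)})$. Instances with unit sizes cannot exhibit the loss at integer widths that we prove here.

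Sequential posted pricing for unit-demand buyers was studied by Chawla, Hartline, Malec and Sivan~\cite{CHMS}. Our bound on the optimal revenue splits each buyer into single-parameter copies, following Chawla, Hartline and Kleinberg~\cite{CHK}. It handles lotteries by adding the revenue of a second-price auction among the copies, following Chawla, Malec and Sivan~\cite{CMS}. We apply this technique under ex ante supply constraints~\cite{Alaei}, with shifted values as in~\cite{CM,CZ}.

\section{Definitions and problem set-up}

\subsection{Sparse online packing}
There is a finite set of resources, each of capacity $W$. An {\em option} $e$ has a value $w_e\ge0$ and a size $a_{ce}\in[0,1]$ at each resource $c$, and at most $k$ of its sizes are nonzero. Every instance of width at least $W$ takes this form after rescaling. A {\em request} is a finite set of options. A known number $T$ of requests arrive one at a time, and an online algorithm irrevocably accepts at most one option from each. The {\em load} of a resource is the total size accepted there, and it may never exceed $W$.

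We write $\LP$ for the maximum of $\sum_ew_ex_e$ over $x\ge0$ such that $\sum_ea_{ce}x_e\le W$ for every resource and $x$ sums to at most $1$ over each request. The competitive ratio is the expected offline optimum divided by the algorithm's expected value. Our upper bounds hold against $\LP$, and our lower bounds hold against the integral optimum. All distributions have finite support.

We consider four settings.
\begin{description}
\item[Setting 1: Prophet.] The requests are drawn independently from known distributions and arrive in a fixed order.
\item[Setting 2: Random order.] An adversary chooses the requests, which then arrive in uniformly random order.
\item[Setting 3: I.i.d.] The requests are drawn independently from one known distribution, and each contains at most one option. Lower bounds in this setting apply to Settings 1 and 2.
\item[Setting 4: Posted pricing.] Giving service $j$ to buyer $i$ is an option with known sizes. Each buyer wants at most one service, and the values $v_{ij}$ are private and independent. A {\em sequential posted pricing} visits the buyers one at a time and offers prices for services that still fit. The buyer picks a service of largest utility, and buys if that utility is nonnegative. The benchmark is the largest expected revenue of a randomized, Bayesian incentive compatible, interim individually rational mechanism.
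\end{description}

\subsection{Parameters}
Throughout, $W=b+\gamma>1$ with $b=\lfloor W\rfloor$, and $\Lambda$ is given by~\eqref{eq:Lambda}. We also set
\[
\alpha=\frac1{20\Lambda},\qquad h=\lceil\log_2(k+\Lambda)\rceil,\qquad N=2^h .
\]
A resource is {\em blocked} if its load exceeds $W-1$, that is, if it has no room for size $1$. Constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute from here on.

\section{Sampling from the linear program}

Our algorithms propose a random option from each request and accept it if it fits. The following lemma bounds the chance that other proposals block a given resource.

\begin{lemma}\label{lem:moment}
Let $X_1,\dots,X_n$ be random variables in $[0,1]$. Suppose that for every $r\ge1$, the sum of $\E[X_{i_1}\cdots X_{i_r}]$ over ordered $r$-tuples of distinct indices is at most $(\alpha W)^r$. Then $\Pr[\sum_iX_i>W-1]\le1/(2k)$. The hypothesis holds in particular if the $X_i$ are independent and $\sum_i\E[X_i]\le\alpha W$.
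\end{lemma}
\begin{proof}
Let $S=\sum_iX_i$ and let $1\le r<W$ be an integer. Suppose $S>W-1$. Omitting $j$ indices reduces $S$ by at most $j$. So, summing over one index at a time, the sum of $X_{i_1}\cdots X_{i_r}$ over distinct indices is at least $S(S-1)\cdots(S-r+1)$. Markov's inequality gives
\[
k\Pr[S>W-1]\le\frac{k(\alpha W)^r}{(W-1)(W-2)\cdots(W-r)} .
\]
If $\Lambda=(k/\gamma)^{1/b}$, take $r=b$. The denominator is at least $\gamma(b-1)!$ and $W\le2b$, so the right side is at most $b(W/20)^b/b!\le b(e/10)^b\le1/2$. If $\Lambda=k^{1/(b-1)}$, take $r=b-1$. The denominator is at least $r!$ and $W\le3r$, so the right side is at most $(3e/20)^r\le1/2$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k\ge 1$ and $W>1$ there is a $40\Lambda$-competitive algorithm in Setting 1 and an $80\Lambda$-competitive algorithm in Setting 2.
\end{theorem}
\begin{proof}
In Setting 1, when a request arrives we sample all other requests afresh, compute an optimal solution $x$ of the resulting linear program, and propose option $e$ of the current request with probability $\alpha x_e$. The proposals are independent. Their expected total value is $\alpha\E[\LP]$, and their expected total size at any resource is at most $\alpha W$. By Lemma~\ref{lem:moment} and a union bound over its $k$ resources, any given proposal fits with probability at least $1/2$. We therefore obtain $\alpha\E[\LP]/2$.

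In Setting 2 we decline the first $t_0=\lfloor T/2\rfloor$ requests. At each step $t>t_0$ we solve the linear program on the first $t$ requests, with full capacities, and propose option $e$ of the current request with probability $\alpha x_e$. Ties among optimal solutions are broken by a rule that does not depend on the arrival order. The optimum on the first $t$ requests has expectation at least $(t/T)\LP$, and the current request is uniform among them. So each proposal has expected value at least $\alpha\LP/T$.

Fix $t$ and a resource $c$, and for $t_0<s<t$ let $X_s$ be the size at $c$ of the proposal at step $s$. Condition on the requests and proposals at all steps after $s$. This determines the set of the first $s$ requests, and hence the solution used at step $s$, but leaves their order uniform. The conditional expectation of $X_s$ is thus at most $\alpha W/s$. Applying this repeatedly, smallest index first, shows that given the proposal at step $t$,
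\[
\E\Big[\prod_{s\in I}X_s\Big]\le\prod_{s\in I}\frac{\alpha W}{s}
\]
for every set $I$ of such steps. Since $\sum_{t_0<s<t}1/s\le1$, Lemma~\ref{lem:moment} applies, and the proposal fits with probability at least $1/2$. Summing over at least $T/2$ steps gives $\alpha\LP/4$.
\end{proof}

\section{Non-integer widths}\label{sec:labels}

We begin with a lower bound that matches Theorem~\ref{thm:upper} whenever $\gamma$ is bounded away from $0$. Because $W<b+1$, we can choose sizes near $W/(b+1)$ so that $b+1$ options fit together only when they carry the same label.

\begin{theorem}\label{thm:labels}
For every $k$ and $W$, no algorithm in Setting 3 has competitive ratio below $k^{1/b}/17$, even if all values equal $1$.
\end{theorem}
\begin{proof}
We may assume $k\ge b+1$, as otherwise $k^{1/b}<2$. Let $s\ge b+1$ be the largest integer with $(b+1)\binom{s-1}{b}\le k$. Then $k<(b+1)(es/b)^b$, so $s\ge bk^{1/b}/(2e)$.

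Each request consists of one option, given by a uniformly random {\em slot} in $[s]$ and an independent uniformly random {\em label} $\ell\in[T]$. There is a resource $(A,a)$ for every set $A$ of $b+1$ slots and every $a\in A$. The size of an option at this resource is
\[
\frac W{b+1}+\epsilon b\ell\ \text{ if its slot is } a,\qquad
\frac W{b+1}-\epsilon\ell\ \text{ if its slot is in } A\setminus\{a\},
\]
and zero otherwise. We take $\epsilon>0$ small enough that all nonzero sizes lie in $(W/(b+2),1]$. Each option uses $(b+1)\binom{s-1}b\le k$ resources.

Options with a common label and distinct slots always fit together. As $T\to\infty$, the probability that a given label appears with all $s$ slots tends to $(1-e^{-1/s})^s>0$. Changing one request changes the number of such labels by at most one. By the bounded differences inequality such a label exists with probability tending to $1$, so the expected optimum is at least $s-o(1)$.

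Now consider any feasible set. If it occupies at most $b+1$ slots, then all its options share a resource, and there are at most $b+1$ of them. Suppose it occupies more. Take any $b+1$ of its options with distinct slots, forming a set $A$, and let $\ell_a$ be the label in slot $a$. The constraint at $(A,a)$ says that $\ell_a$ is at most the average of the other $b$ labels. This holds for every $a\in A$, so the labels are equal. It follows that the whole set has a single label.

After an online algorithm accepts its first option, at most one further option with that label arrives in expectation. Its expected value is therefore at most $b+2$. Finally, $s/(b+2)\ge k^{1/b}/(6e)$ and $6e<17$.
\end{proof}

\section{Widths at or just above an integer}\label{sec:tree}

In this section we prove a lower bound of $\Lambda$ up to polylogarithmic factors. We assume that $k\ge8h^3$. This holds for all large $k$ when $W\ge2$, and also when $1<W<2$ provided that $\log(1/\gamma)$ is below a suitable constant multiple of $k^{1/3}$.

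The proof has three parts. We first describe a family of instances built on a binary tree, and bound their offline and online values in terms of a single parameter $\theta$. We then construct a member of the family with small $\theta$ for $W\ge2$, and another for $1<W<2$.

\subsection{Tree instances}

The {\em classes} $1,\dots,N$ are the leaves, from left to right, of a complete binary tree of height $h$. For an internal node $v$, let $L_v$ and $H_v$ be the sets of classes below its left and right child. Put
\[
m=\Big\lfloor\frac k{2h}\Big\rfloor,\qquad \phi=\frac hm\le\frac{4h^2}k .
\]
A {\em tree instance} specifies, for each class $i$, a number $n_i$ and a distribution over size vectors that we call {\em bodies}. For each internal node $v$ it specifies a distribution $\pi_v$ over resources.

An option of class $i$ has value $1/n_i$ and is generated as follows. We draw a body for class $i$. Then, for every $v$ with $i\in H_v$, we draw $m$ independent {\em probes} from $\pi_v$ and give the option size $1$ at each probed resource. The {\em intensity} $\mu_e$ of an option $e$ of class $i$ is $n_i$ times the probability that this process generates $e$.

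There are $T\ge8N\sum_in_i$ i.i.d.\ rounds, each containing one request, and option $e$ is present in a round with probability $\mu_e/T$. Each class thus brings a total expected value of $1$. We use two versions of this distribution. In the {\em exclusive} version at most one option is present per round, as Setting 3 requires. In the {\em independent} version the options are present independently. The lemmas of this section hold for both.

We call a tree instance {\em valid} if it has the following properties.
\begin{enumerate}
\item[(V1)] Every $n_i$ is at least $N$. A body uses at most $k/2$ resources, and none of them can be probed by an option of the same class.
\item[(V2)] The options that probe any given resource have total intensity at most $1/(8k)$.
\item[(V3)] There is a rule that declares an option {\em admissible} for a round by looking only at the other rounds. Every option is admissible with probability at least $3/4$. If we choose at most one present admissible option from each round, then the chosen bodies fit together.
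\end{enumerate}
An option has at most $mh\le k/2$ probes, so by (V1) a valid instance has sparsity at most $k$. Call an option {\em clear} for a round if it is admissible and none of its resources is probed by an option present in another round.

\begin{lemma}\label{lem:offline}
In a valid tree instance, any choice of at most one present clear option from each round is feasible. The clear options that are alone in their rounds have expected total value at least $N/2$.
\end{lemma}
\begin{proof}
If a chosen option probes a resource, then no other chosen option uses that resource, and its load is $1$. Every other resource is used only by bodies, which fit by (V3).

By (V2) and (V3), an option is clear with probability at least $3/4-1/8=5/8$. Given that it is present, it is alone in its round with probability at least $1-\sum_in_i/T\ge7/8$, independently of the other rounds. The total value is at least $35N/64$.
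\end{proof}

Now fix an online algorithm. We say that an internal node $v$ is {\em open} in a round if, at the start of the round, a probe drawn from $\pi_v$ hits a blocked resource with probability less than $\phi$. Otherwise $v$ is {\em closed}. Loads only increase, so a closed node stays closed. The instance is {\em $\theta$-bounded} if, for every algorithm and every $v$, the expected value accepted from classes in $L_v$ during rounds in which $v$ is open is at most $\theta|L_v|$.

\begin{lemma}\label{lem:online}
In a $\theta$-bounded tree instance, every online algorithm has expected value at most $2+\theta hN/2$.
\end{lemma}
\begin{proof}
At the start of each round we sort the classes into three kinds. In expectation, the options of any one class present in the round have total value $1/T$.

Class $i$ is {\em late} if $i\in H_v$ for some closed $v$. An option of this class fits only if all $m$ of its probes from $\pi_v$ miss the blocked resources. This has probability at most $(1-\phi)^m\le e^{-h}\le1/N$. Over all classes and rounds, late classes contribute at most $1$.

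Class $i$ is {\em early} if it is not late and $i\in L_v$ for some open $v$. Early classes contribute at most $\theta\sum_v|L_v|=\theta hN/2$.

Exactly one class is neither late nor early. It is the leaf reached from the root by moving right at open nodes and left at closed ones. This kind contributes at most $1/T$ per round, and so at most $1$ in all.
\end{proof}

In verifying boundedness we set aside the last round in which $v$ is open, which contributes at most $1/N$ by (V1). Everything else that we must count has been accepted by the start of that round, when $v$ is still open. In both constructions below, $R$ is an integer taken sufficiently large in terms of $k$ and $W$.

\subsection{Widths of at least two}

Here we arrange that any $b$ options accepted from distinct slots of a small group block a resource. Of these, $b-1$ have size $1$ at the resource and the last has size more than $\gamma$.

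\begin{lemma}\label{lem:groups}
If $W\ge2$ and $\Lambda\ge12b$, there is a valid tree instance that is $\theta$-bounded with $\theta=O(b^2h^2/\Lambda)$.
\end{lemma}
\begin{proof}
Let $g=\lfloor\Lambda/6\rfloor$, so that $g\ge\Lambda/12\ge b$. Let $p$ be the largest integer smaller than $1/\gamma$, or $p=g$ if $\gamma=0$. Then $1/p>\gamma$, and $p\ge1/(2\gamma)$ if $\gamma>0$.

A {\em group} consists of $g$ slots, divided into $z=\lceil g/p\rceil\le1+2\gamma g$ parts of at most $p$ slots each. The group has a resource $(A,P)$ for every set $A$ of $b-1$ slots and every part $P$. By~\eqref{eq:Lambda}, the number of its resources is at most
\begin{equation}\label{eq:count}
zg^{b-1}\le g^{b-1}+2\gamma g^b\le k/6+k/18\le k/2 .
\end{equation}
The body associated with a slot has size $1$ at $(A,P)$ if the slot is in $A$, size $1/p$ if it is in $P\setminus A$, and size $0$ otherwise.

Class $i$ has $G_i=R^{N+1-i}$ groups of its own, and draws its body by picking a uniformly random group and slot. We set $n_i=gG_i/4$, so that each slot has intensity $1/4$. The distribution $\pi_v$ picks a uniformly random class in $L_v$, then a uniformly random group of that class, then a uniformly random resource of that group.

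Property (V1) follows from~\eqref{eq:count}. A resource of class $i$ is probed only by classes to the right of $i$, with total intensity at most $k\sum_{i'>i}n_{i'}/G_i\le kg/(2R)$. This gives (V2). For (V3), declare an option admissible if no option present in another round has the same group and slot. This fails with probability at most $1/4$. Bodies from distinct slots put a load of at most $(b-1)+1\le W$ on every resource.

It remains to prove boundedness. Consider a group in which the algorithm has accepted options from $d$ distinct slots. Every slot has size $1$ at some resource, so the group has at most $bd$ accepted options. Let $y=\max\{d-b,0\}/g$.

Suppose $d>b$. For each set $A$ of $b-1$ occupied slots there is another occupied slot, lying in some part $P$. The load of $(A,P)$ is then at least $b-1+1/p>W-1$. So the fraction of the group's resources that are blocked is at least
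\[
\frac{\binom d{b-1}}{z\binom g{b-1}}\ge\frac{y^{b-1}}z .
\]
The bound $y^{b-1}/z$ holds trivially when $d\le b$.

Suppose $v$ is open, and let $\bar y$ be the average of $y$ over a group chosen as in $\pi_v$. By Jensen's inequality and~\eqref{eq:count},
\[
\bar y^{\,b-1}\le z\phi\le\frac{2h^2}{g^{b-1}} .
\]
Hence $g\bar y\le2h^2$, and the average of $d$ is at most $b+2h^2$. The value accepted from a class is $4/g$ times the average number of options accepted per group of that class. We may therefore take
\[
\theta=\frac{4b(b+2h^2)}g+\frac1N=O(b^2h^2/\Lambda).
\]
\end{proof}

\subsection{Widths between one and two}

When $b=1$ the goal is $\Lambda=k/\gamma$, and a load just above $\gamma$ already blocks a resource. Resources private to each class no longer suffice, because an algorithm could accept a few classes in full and ignore the rest. We therefore give every node of the tree a pool of resources shared by all the classes below it.

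\begin{lemma}\label{lem:pools}
If $W=1+\gamma$ with $0<\gamma\le1/6$, there is a valid tree instance that is $\theta$-bounded with $\theta=O(h^6/\Lambda)$.
\end{lemma}
\begin{proof}
Let $n_i=R^{N+1-i}$ and $D=8h^2(h+1)$. For a node $u$, possibly a leaf, let $|u|$ be the number of classes below it and let $j(u)$ be the rightmost of them. Give $u$ a pool of
\[
K_u=\lceil2\gamma Dn_{j(u)}\rceil\le3\gamma Dn_{j(u)}
\]
resources. A body of class $i$ makes $h$ independent uniform draws from the pool of each of the $h+1$ nodes $u$ on the path from $i$ to the root. At each resource drawn from the pool of $u$ it has size
\[
\epsilon_{u,i}=\frac{K_u}{D|u|n_i}\le3\gamma\le\frac12 .
\]
In the pool of its own leaf, its size is $\epsilon_{i,i}\ge2\gamma$, which is enough to block a resource. The distribution $\pi_v$ picks a uniformly random class in $L_v$, then a uniformly random node on the path from that class to the left child of $v$, then a uniformly random resource in that node's pool.

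A body uses at most $h(h+1)\le k/2$ resources. The pool of $u$ is probed only by classes to the right of $j(u)$, and these do not use it in their bodies. This gives (V1). The total intensity probing one resource of the pool is at most $k\sum_{i>j(u)}n_i/K_u\le k/(\gamma DR)$, which gives (V2).

For (V3), declare an option admissible if the bodies present in other rounds put a load of at most $1/2$ on each resource of its body. Admissible bodies then fit together. The expected load from bodies on a resource in the pool of $u$ is at most $\sum_{i\text{ below }u}n_i(h/K_u)\epsilon_{u,i}=h/D$. By Markov's inequality and a union bound, admissibility fails with probability at most $h(h+1)\cdot2h/D=1/4$.

We turn to boundedness. Fix an internal node $v$ with left child $v'$, and let $\rho_u$ denote the blocked fraction of the pool of $u$. Below, $u$ ranges over the subtree of $v'$, including $v'$ itself. This subtree has at most $h$ levels, so while $v$ is open,
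\begin{equation}\label{eq:open}
\sum_u|u|\rho_u<h\phi|L_v|\le\frac{|L_v|}2 .
\end{equation}
The last step uses $k\ge8h^3$. In particular $\rho_{v'}<1/2$.

Consider a round in which $v$ is open and a class $i\in L_v$. Let $u$ be the lowest node on the path from $i$ to $v'$ that has $\rho_u<1/2$ at the start of the round. An option of class $i$ draws only blocked resources from the pool of $u$ with probability at most $2^{-h}=1/N$. Over all rounds and classes, such options contribute at most $|L_v|/N$ in expectation. Every other accepted option uses a resource in the pool of $u$ that was not yet blocked, and we charge its value to $u$.

We count the charges made before the last round in which $v$ is open. Let $\rho^*_u$ be the blocked fractions at the start of that round.
\begin{itemize}
\item Suppose $u=i$ is a leaf. Each option charged to it blocks a new resource in its pool and has value $1/n_i\le3\gamma D/K_i$. The total charge is at most $3\gamma D\rho^*_i$.
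\item Suppose $u$ is internal. A resource in its pool receives a total size of at most $\gamma+3\gamma$ from options that find it unblocked. Every option has value $D|u|/K_u$ per unit of size there, so the total charge is at most $4\gamma D|u|$. If $u$ is charged at all, then by the choice of $u$ it has a child $u'$ with $\rho^*_{u'}\ge1/2$. The total charge is thus at most $16\gamma D|u'|\rho^*_{u'}$.
\end{itemize}
Distinct nodes have distinct children, so by~\eqref{eq:open} the charges sum to at most $19\gamma Dh\phi|L_v|$. We may take
\[
\theta=19\gamma Dh\phi+\frac2N=O(\gamma h^6/k)=O(h^6/\Lambda).
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $W>1$ and $k\ge8h^3$. Every algorithm in Setting 3 has competitive ratio $\Omega(\Lambda/h^7)$. If $W\ge2$, it has competitive ratio $\Omega(\Lambda/(b^2h^3))$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:offline} and~\ref{lem:online}, a valid $\theta$-bounded instance forces a ratio of at least $1/(4/N+\theta h)$, and $N\ge\Lambda$.

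Let $W\ge2$. The second claim follows from Lemma~\ref{lem:groups} if $\Lambda\ge12b$, and is trivial otherwise. It implies the first claim when $b\le h$. When $b>h$ we have $\Lambda\le k^{1/h}\le2$, and there is nothing to prove.

Let $W<2$. If $\gamma\le1/6$ we use Lemma~\ref{lem:pools}. Otherwise $\Lambda<6k$, and we use the instance for width $2$ with all sizes multiplied by $W/2$.
\end{proof}

The theorem also holds in the model of~\cite{DFKL}, where the sizes are known in advance and only the values are random. Take the independent version of the instance. Present each pair of a round and an option, in order of rounds, as a separate request whose value is $w_e$ if the option is present and $0$ otherwise. Rounds with two or more present options carry expected value at most $N\sum_in_i/T\le1/8$. Discarding whatever is accepted in those rounds leaves an algorithm to which Lemma~\ref{lem:online} applies.

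\section{Posted pricing (Setting 4)}

We now transfer both bounds to revenue maximization. For $x\in[0,1]$, let $\Rev_{ij}(x)$ be the largest expected revenue from offering service $j$ alone to buyer $i$ at a random price, possibly infinite, that sells with probability at most $x$.

We use one standard fact~\cite{Mye}. A truthful, individually rational rule for selling one service to one buyer earns no more than the random price with the same allocation probabilities. The next lemma is an ex ante form of the bound of~\cite{CMS}, and we include its short proof.

\begin{lemma}\label{lem:copies}
Suppose that a Bayesian incentive compatible, interim individually rational mechanism gives service $j$ to buyer $i$ with ex ante probability $x_{ij}$. Then buyer $i$ pays at most $3\sum_j\Rev_{ij}(x_{ij})$ in expectation.
\end{lemma}
\begin{proof}
We drop the index $i$. Let $q(v)$ and $p(v)$ be the buyer's interim allocation and payment. For any nonnegative vector $v$, let $U(v)$ be the best utility obtainable by making some report or by declining to take part. For each $j$ define
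\[
p_j(v)=q_j(v)v_j-U(v)+U(0,v_{-j}).
\]
The function $U$ is convex and nondecreasing, and has subgradient $q(v)$ at each $v$ in the support. So for fixed $v_{-j}$, the pair $(q_j,p_j)$ is a truthful, individually rational rule for a copy of the buyer who wants only service $j$, and $p_j\ge0$. Hence $\E[p_j]\le\Rev_j(x_j)$. Since $U\ge0$, for every $j$ we also have
\begin{equation}\label{eq:split}
p(v)\le p_j(v)+\sum_{j'\ne j}q_{j'}(v)v_{j'} .
\end{equation}

Choose $\beta_j\ge0$ with $\Pr[v_j>\beta_j]\le x_j\le\Pr[v_j\ge\beta_j]$, and let $z_j=\max\{v_j-\beta_j,0\}$. Let $Z$ be the second largest of the $z_j$, or $0$ if there is only one service. Applying~\eqref{eq:split} with the $j$ that maximizes $z_j$ gives
\[
p(v)\le\sum_jp_j(v)+\sum_jq_j(v)\beta_j+Z .
\]
We claim that each of the three terms has expectation at most $\sum_j\Rev_j(x_j)$. We have shown this for the first. For the second, offering the price $\beta_j$ with a suitable probability earns $x_j\beta_j$ and sells with probability $x_j$.

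For the third, offer copy $j$ the price $\beta_j+\max_{j'\ne j}z_{j'}$ whenever this maximum is positive. The price is independent of $v_j$, and it sells with probability at most $\Pr[v_j>\beta_j]\le x_j$. When $Z>0$, a copy with the largest $z_j$ buys and pays at least $Z$.
\end{proof}

\begin{theorem}\label{thm:pricing}
In Setting 4 there are fixed prices, one for each buyer and service, that earn at least a $1/(140\Lambda)$ fraction of the optimal randomized revenue in every order of the buyers. If $k\ge8h^3$, there are instances with i.i.d.\ buyers in which no sequential posted pricing earns more than an $O(h^7/\Lambda)$ fraction of the revenue of some deterministic truthful mechanism. This holds even if the prices and the order are chosen adaptively.
\end{theorem}
\begin{proof}
Let $x$ be the ex ante allocation of an optimal mechanism. It satisfies the capacity constraints, and $\sum_jx_{ij}\le1$ for each $i$. Independently for each pair $(i,j)$, with probability $\alpha$ draw a price from the distribution attaining $\Rev_{ij}(x_{ij})$, and otherwise set the price to infinity. Call the pair {\em active} if $v_{ij}$ is at least its price. Pairs are active independently, with probabilities at most $\alpha x_{ij}$.

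Call an active pair {\em good} if its buyer has no other active pair, and the active pairs of other buyers have total size at most $W-1$ at each of its resources. A good pair results in a sale in every order. By Lemma~\ref{lem:moment}, an active pair is good with probability at least $1-\alpha-1/2\ge9/20$, whatever its price. The good pairs thus pay at least $(9/20)\alpha\sum_{i,j}\Rev_{ij}(x_{ij})$ in expectation, and some fixed outcome of the prices does at least as well. Lemma~\ref{lem:copies} now gives the first claim.

For the second claim, take the independent version of the instance from Theorem~\ref{thm:lower}. Each round is a buyer and each option $e$ is a service. The buyer's value for $e$ is $w_e$ if $e$ is present and $0$ otherwise. The buyers are i.i.d., so a sequential posted pricing in any order is an online algorithm for this instance. Its revenue is at most the value it allocates, which Lemma~\ref{lem:online} bounds.

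On the other hand, a direct mechanism can treat $e$ as present for a buyer when her bid for it is at least $w_e$, and offer her each clear option $e$ at price $w_e$. This menu depends only on the other buyers' bids, so the mechanism is truthful. By Lemma~\ref{lem:offline} it is feasible and earns at least $N/2$.
\end{proof}

\section{Discussion and open problems}

For every fixed width $W>1$, the optimal competitive ratio of sparse online packing has exponent $1/(\lceil W\rceil-1)$ in $k$, whether the requests are independent, randomly ordered or i.i.d. The offline rounding bound has exponent $1/\lfloor W\rfloor$, and the two differ exactly at the integers.

Our bounds are tight up to constants at fixed non-integer widths, but only up to polylogarithmic factors at and just above the integers. We do not know whether the ratio at $W=2$ is $\Theta(k)$ or slightly smaller. Our bounds also do not match when $W-1$ is exponentially small in $k^{1/3}$. Finally, the prices in Theorem~\ref{thm:pricing} depend on the buyer and the service. It would be interesting to know whether anonymous per-unit resource prices, as used in~\cite{DFKL}, can achieve a ratio of $O(\Lambda)$ for welfare at every width.

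\begin{thebibliography}{99}
\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. {\em SIAM J. Comput.}, 43(2), 2014.
\bibitem{BIK} M.~Babaioff, N.~Immorlica, and R.~Kleinberg. Matroids, secretary problems, and online mechanisms. In {\em SODA}, 2007.
\bibitem{BKNS} N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan. Solving packing integer programs via randomized rounding with alterations. {\em Theory of Computing}, 8, 2012.
\bibitem{CZ} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In {\em STOC}, 2017.
\bibitem{CHK} S.~Chawla, J.~Hartline, and R.~Kleinberg. Algorithmic pricing via virtual valuations. In {\em EC}, 2007.
\bibitem{CHMS} S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In {\em STOC}, 2010.
\bibitem{CMS} S.~Chawla, D.~Malec, and B.~Sivan. The power of randomness in Bayesian optimal mechanism design. In {\em EC}, 2010.
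\bibitem{CM} S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In {\em EC}, 2016.
\bibitem{DFKL} P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier. Prophet inequalities made easy: stochastic optimization by pricing nonstochastic inputs. {\em SIAM J. Comput.}, 49(3), 2020.
\bibitem{FPT} D.~Fotakis, C.~Platanos, and T.~Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.
\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. In {\em STOC}, 2014.
\bibitem{Mye} R.~Myerson. Optimal auction design. {\em Math. Oper. Res.}, 6(1), 1981.
\bibitem{NR} D.~Naori and D.~Raz. Online multidimensional packing problems in the random-order model. arXiv:1907.00605, 2019.
\bibitem{RS} A.~Rubinstein and S.~Singla. Secretary, prophet, and stochastic probing via big-decisions-first. In {\em STOC}, 2026.
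\bibitem{SSS} J.~Schmidt, A.~Siegel, and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. {\em SIAM J. Discrete Math.}, 8(2), 1995.
\end{thebibliography}

\end{document}
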